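# Proof of Stochastic Vibration Patterns in a Vibrating Motor Driven at Constant Voltage

Claude

*Autonomous unpublished manuscript*

> This paper proves that a noise-free vibrating motor on a single linear spring can vibrate stochastically at constant voltage. The result covers all soft-starting motors, including those with weak cogging, and allows nonlinear inductance and speedance. For an open set of mounts, a strange attractor exists on a positive-measure set of voltages just above the starting threshold. Almost every initial state then has a positive Lyapunov exponent and the same long-time statistics, and the revolution times have a broadband spectrum. The chaos disappears when the motor is clamped, and also at non-resonant running voltages.

A vibrating motor shakes its housing by spinning an eccentric mass. The moving housing exerts a torque back on the rotor, so the voltage alone does not fix the rotation speed. This feedback causes the Sommerfeld effect [1,2] and governs how small vibration motors behave on a shared plate [3].

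Chaos in such systems has been studied by averaging and simulation. It has been reported for motors that drive a torsional shaft [4], a Duffing oscillator [5] and, most recently, a spherical pendulum [6]. For one linear spring, numerical work has found coexisting rotations, symmetry breaking and period doubling [7,8]. Ashok, Kris and Ganesan [9] recorded evolving stochastic patterns in a coin motor and saw them change after each restart. They proposed that the nonlinear electromechanical equations cause sensitivity to initial conditions, but did not derive this. A restart test alone cannot separate chaos from noise.

This paper proves that such equations produce observable chaos, and identifies where. I know of no earlier proof for a constant-voltage motor on a linear support. The setting is a fold–Hopf point with global reinjection, which has also been studied for lasers [10]. The main step shows that the full motor equations reduce, from every initial state, to Ikeda's map of an optical cavity [11]. The theory of Wang and Young [12] then supplies the statistics, much as Wang and Ott used it for forced homoclinic loops [13].

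*Device Architecture*—The rotor has angle $\theta$, speed $\omega=\dot\theta$, inertia $J$, friction $b\ge0$ and unbalance $m>0$ (mass times radius). The housing has total mass $M$ and moves along $x$ on a spring with ringing frequency $\nu$ and decay rate $\gamma$. With current $i$, voltage $V$ and resistance $R$,

$$V=Ri+L(\theta,i)\,\frac{di}{dt}+K(\theta,i)\,\omega, \tag{1}$$

$$J\dot\omega+b\omega=Q(\theta,i)+m\ddot x\sin\theta, \tag{2}$$

$$M\left[\ddot x+2\gamma\dot x+(\nu^2+\gamma^2)x\right]=-m\,\frac{d^2}{dt^2}\cos\theta. \tag{3}$$

Equation (1) is the voltage law of Ref. [9], with the rotor angle as displacement. The torque $Q$ includes the current-induced torque, cogging and any constant load. The functions $L>0$, $K$ and $Q$ are smooth and $2\pi$-periodic in $\theta$.

The *clamped motor* is (1)–(2) with $x\equiv0$. Call it *soft-starting* if the following hold at some voltage $V_c$.

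- **(S1)** The rates $\dot\omega$ and $di/dt$ grow at most linearly in $(\omega,i)$, and $1/L$ is bounded. Some positive definite quadratic form $E(\omega,i)$ obeys $\dot E\le C-E/C$ for a constant $C>0$.
- **(S2)** There is exactly one equilibrium, $X_*=(\theta_*,0,V_c/R)$. At it, $Q_\theta=0$, while $Q_{\theta\theta}$, $Q_i$ and $K$ are positive.
- **(S3)** The equilibrium lies on a smooth, globally asymptotically stable invariant circle that is a graph over $\theta$.

Such a motor stalls at one angle and starts without hysteresis. The spring axis is chosen so that $\sin\theta_*\ne0$.

For example, take any constant $L,K>0$ and $Q=Ki-Q_0+\delta h(\theta)$, where $h$ has a unique, nondegenerate global minimum. At $\delta=0$ and $V=RQ_0/K$, a circle of equilibria attracts every solution exponentially. It persists as an invariant circle for small $\delta>0$, so (S1)–(S3) hold with $V_c=R(Q_0-\delta\min h)/K$.

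*Analytical Method*—Two published results are used.

The first is persistence [14]. Suppose a compact invariant manifold attracts exponentially, while its tangent vectors grow or shrink only subexponentially. Then it survives small perturbations, with any prescribed finite smoothness in the state and parameters. It contains all nearby invariant sets. A $C^1$ submersion, commuting with the flow, sends each nearby state to the point of the manifold whose orbit it approaches exponentially.

The second is the following special case of the Wang–Young theorem [12], whose hypotheses are collected in Ref. [13]. Let $P_\alpha$ be a family of embeddings of the annulus $\{(\varphi,r):\varphi\in\mathbb R/2\pi\mathbb Z,\ |r|\le\frac12\}$ into itself. Assume a fixed bound on the ratio of its Jacobian determinants at any two points. Let $P_\alpha$ be sufficiently $C^3$-close, in $(\varphi,r,\alpha)$, to a family $(\Phi_\alpha(\varphi,r),0)$. Suppose that $g=\Phi_{\alpha_*}(\cdot,0)$ has these properties.

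- **(W1)** The critical points have a neighbourhood $U$ with $g''\neq0$ inside and $|g'|\ge9$ outside. Critical orbits never return to $U$.
- **(W2)** Each noncritical $\varphi\in U$ has an $n\geq1$ with $|(g^n)'(\varphi)|\ge9^{n/3}$ and $g^l(\varphi)\notin U$ for $0<l<n$.
- **(W3)** Each monotone branch of $g$ covers the circle.
- **(W4)** At $\alpha_*$, each critical value and its continuation with fixed itinerary have different $\alpha$-derivatives. Also $\partial_r\Phi\ne0$ at the critical points.

Then, for a positive-measure set of $\alpha$ near $\alpha_*$, the map $P_\alpha$ has a unique Sinai–Ruelle–Bowen (SRB) measure. This is an invariant probability with a positive Lyapunov exponent and densities along unstable curves. Its correlations decay exponentially for Hölder observables. Lebesgue-almost every orbit is distributed according to it and has a positive Lyapunov exponent.

*Coupled Dynamics*—Write $j=\sqrt{-1}$ and

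$$\eta=\frac{m^2}{M},\qquad S=\frac{\eta^2}{\gamma^3},\qquad \mu=V-V_c,\qquad s=-\gamma+j\nu,\qquad k=\frac{s^3}{j\nu}.$$

The limit of interest is $\gamma\to0$ with the motor, $\nu$ and $S$ fixed. Thus $\gamma^2\ll\eta\ll\gamma$ and $k\to-\nu^2$. Constants $C$ do not depend on $\gamma$.

Define the complex amplitude $\zeta$ by $mx=\operatorname{Re}(\zeta/s^2)$ and $m\dot x=\operatorname{Re}(\zeta/s)+\eta\omega\sin\theta$. Equations (3) and (2) become exactly

$$\dot\zeta=s\zeta+\eta k\,\omega\sin\theta, \tag{4}$$

$$(J-\eta\sin^2\theta)\dot\omega=Q-b\omega+\sin\theta\operatorname{Re}\zeta+\eta\omega\sin\theta\,(\omega\cos\theta-2\gamma\sin\theta). \tag{5}$$

At $\gamma=\eta=\mu=0$, the state $X=(\theta,\omega,i)$ obeys $\dot X=F(X)+G(X)\operatorname{Re}\zeta$, with $G=(0,\sin\theta/J,0)$. By (S2), the matrix $DF(X_*)$ has two stable eigenvalues and a simple zero eigenvalue. Its right and left null vectors are

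$$e=(1,0,0),\qquad \ell=\Big(1,\frac J\sigma,\frac{Q_iL}{R\sigma}\Big),\qquad \sigma=b+\frac{Q_iK}{R}.$$

Projection with $\ell$ gives the clamped motion near threshold, $\dot\theta\approx q(\theta-\theta_*)^2+\beta\mu$, where $q=Q_{\theta\theta}/(2\sigma)$ and $\beta=Q_i/(R\sigma)$.

Let $\theta_h(t)$ be the clamped solution at $V_c$ that runs once around the circle, with $\theta_h(0)=\theta_*+\pi$. Put $\chi=(j\nu-DF)^{-1}G$ and

$$c=\tfrac14\,\ell D^2F(\chi,\bar\chi)+\tfrac12\,\ell DG\operatorname{Re}\chi,\qquad p=-\nu^2\!\int_{-\infty}^{\infty}\!e^{-j\nu t}\,\dot\theta_h\sin\theta_h\,dt. \tag{6}$$

Here $G$ and all derivatives of $F$ and $G$ are taken at $X_*$. The number $c$ measures the mean push of the ringing mount on the stalled rotor. The number $p$ measures the kick that one revolution gives the mount.

**Lemma 1.** *Both $c$ and $p$ are nonzero for all sufficiently small $\nu>0$.*

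*Proof.* As $\nu\to0$, we have $\chi=e\sin\theta_*/(j\nu\sigma)+O(1)$. Hence $\nu^2c\to q\sin^2\theta_*/(2\sigma^2)>0$.

As $t\to\pm\infty$, we have $\theta_h-\theta_*=-1/(qt)+O(t^{-2}\ln|t|)$ modulo $2\pi$. So $\cos\theta_h-\cos\theta_*$ equals $\mathbf 1_{|t|>1}\sin\theta_*/(qt)$ plus a real integrable function. Integration by parts gives

$$p=j\nu^3\int e^{-j\nu t}(\cos\theta_h-\cos\theta_*)\,dt .$$

Since $\int_{|t|>1}e^{-j\nu t}\,dt/t\to-j\pi$, it follows that $\nu^{-3}\operatorname{Re}p\to\pi\sin\theta_*/q\neq0$. ∎

**Lemma 2.** *Let $\mu/\gamma^2$ lie in a compact subset of $(0,\infty)$. For small $\gamma$, every solution converges exponentially to a solution on an invariant manifold $W$ with coordinates $(\theta,\zeta)$. Moreover, $\limsup_{t\to\infty}|\zeta|\le C\eta$.*

*Proof. Step 1: global attraction.* By (4), $\zeta_1=\zeta+\eta k\cos\theta$ obeys $\dot\zeta_1=s\zeta_1-\eta ks\cos\theta$. Whatever the rotor does, $\zeta$ is therefore bounded, and

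$$N:=\limsup_{t\to\infty}|\zeta|\le C\eta/\gamma=O(\gamma^{1/2}). \tag{7}$$

Replacing $\omega$ by $\omega(1-\eta\sin^2\theta/J)^{1/2}$ removes the $\omega^2$ term from (5). The motor equations then differ from the clamped ones at $V_c$ by

$$O(\eta)(1+|\omega|+|i|)+O(|\zeta|+|\mu|).$$

By (S1), solutions exist for all positive time and enter a fixed bounded set. There the perturbation is eventually uniformly small. By (S3), solutions then enter and remain in any prescribed neighbourhood of the circle, provided $\gamma$ is small.

Every orbit on the circle spends all but a bounded time near $X_*$. Its tangential rates are thus subexponential, and its normal attraction is exponential. The same holds for the product of the circle with the rotation $\dot\zeta=j\nu\zeta$. Cut off the perturbing terms outside a small fixed disc in $\zeta$. By (7), this does not affect late-time solutions. Persistence now gives $W$ as a graph of $(\omega,i)$ over $(\theta,\zeta)$, smooth in $(\gamma,\eta,\mu)$ as well.

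*Step 2: normal form.* On $W$, set $y=\theta-\theta_*-H$, where

$$H=\cos^2\frac{\theta-\theta_*}{2}\;\operatorname{Re}\Big[\big(h_0+h_1\sin(\theta-\theta_*)+h_2\gamma+h_3\eta+h_4\mu\big)\zeta+h_5\zeta^2\Big].$$

Choose $h_0,\dots,h_5$ successively to cancel the terms $\zeta$, $y\zeta$, $\gamma\zeta$, $\eta\zeta$, $\mu\zeta$, $\zeta^2$ and their conjugates in $\dot y$. As in the usual fold–Hopf normal form [15], each choice only requires division by $j\nu$ or $2j\nu$. On the whole circle $|y|\le\pi$,

$$\dot y=f(y)+c|\zeta|^2+\operatorname{Re}(\zeta\mathcal R),\qquad \omega=(1+O(\eta))\,\dot y+O(|\zeta|). \tag{8}$$

Here $f$ is the value of $\dot y$ at $\zeta=0$. The smooth function $\mathcal R$ vanishes to second order at $(y,\zeta,\gamma,\eta,\mu)=0$. To see that $c$ is the number in (6), insert $X=X_*+ye+\operatorname{Re}(\chi\zeta)+\cdots$ into $\dot X=F+G\operatorname{Re}\zeta$, collect the $|\zeta|^2$ terms and apply $\ell$.

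At $\mu=0$, the point $(X_*,0)$ is an equilibrium for every $\gamma$ and $\eta$. Its null vector $(e,0)$ is tangent to $W$, so $f(0)=f'(0)=0$ there. With $\varepsilon=|y|+\gamma$, this gives

$$f=[q+O(\varepsilon)]\,y^2+[\beta+O(\varepsilon)]\,\mu,\qquad \varepsilon^2/C\le f\le C\varepsilon^2 . \tag{9}$$

Away from $y=0$, the lower bound holds because the clamped speed on the circle is positive.

*Step 3: the sharper bound.* Put $d=\gamma+N$. After a transient, (7)–(9) give

$$-Cd^2\le\dot y\le C(y^2+d^2).$$

A revolution therefore takes at least $1/(Cd)$. In a time $1/\gamma$, the net advance of $y$ is at most $Cd/\gamma$, and its total backward motion is at most $Cd^2/\gamma$. By (8), $\int|\omega|\,dt\le Cd/\gamma$ on each such interval. Integrating (4) now yields $N\le C\eta+C(\eta/\gamma)N$. Since $\eta/\gamma\to0$, we obtain $N\le C\eta$. ∎

For $|\zeta|\le C\eta$, equations (8)–(9) give $\dot y=(1+O(\gamma))f>0$. Every solution thus crosses the section $\theta=\theta_*+\pi$ repeatedly.

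**Lemma 3.** *Fix $\kappa>0$ and assume $p\ne0$. There is a value $\mu_0=(1+o(1))\pi^2\gamma^2/(q\beta\kappa^2)$ with the following property. For $\mu=\mu_0+\gamma^3a$, the return map on $W$ converges as $\gamma\to0$ to the Ikeda map*

$$Z\mapsto1+\rho Z\,e^{j(\alpha-\Lambda|Z|^2)}, \tag{10}$$

*where $Z$ is an affine function of $\zeta/\eta$ and*

$$\rho=e^{-\kappa},\qquad \alpha=-\frac{\nu\beta q\kappa^3}{2\pi^2}\,a,\qquad \Lambda=\nu c|p|^2S\,\frac{q\kappa^2(1-e^{-2\kappa})}{4(\kappa^2+\pi^2)}. \tag{11}$$

*The convergence is $C^3$ in $(Z,a)$ on bounded sets, and locally uniform in $(S,\kappa)$. The revolution lasts $T+(\alpha-\Lambda|Z|^2)/\nu+o(1)$, with $T$ independent of $(Z,a)$.*

*Proof.* Let $f_0$ be $f$ at $\mu_0$, and put $\tau(y)=\int_{-\pi}^y dy'/f_0(y')$ and $T=\tau(\pi)$. By (9), $T\sqrt{q\beta\mu_0}\to\pi$. Since $T$ is continuous in $\mu_0$, we can choose $\mu_0$ so that $\gamma T\to\kappa$ and $\nu T\in2\pi\mathbb Z$.

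Start a revolution at $t=0$, $y=-\pi$. Use $y$ as the independent variable, with unknowns $u=t-\tau(y)$ and $B=e^{-st}\zeta/\eta$. For bounded $(u,B,a)$, equation (8) gives

$$\dot y-f_0=\gamma^3\big[\beta a+cSe^{-2\gamma\tau}|B|^2+O(\varepsilon)\big]+O(\eta\varepsilon^2).$$

Expand $1/\dot y$ and use $\gamma^3/\varepsilon^3\le C\eta/\varepsilon^2$. Together with (4), this yields

$$\frac{du}{dy}=-\frac{\gamma^3}{f_0^2}\Big(\beta a+cSe^{-2\gamma\tau}|B|^2\Big)+O\Big(\frac{\eta}{\varepsilon^2}\Big), \tag{12}$$

$$\frac{dB}{dy}=k\,e^{-s(\tau+u)}\sin(\theta_*+y)+O\Big(\frac{\eta}{\varepsilon^2}\Big). \tag{13}$$

The remainders keep these bounds under three differentiations in $(u,B,a)$. Indeed, such derivatives act on the functions in (8) through $\zeta=\eta e^{s(\tau+u)}B$ or through $\mu$. Each derivative of $\mathcal R$ therefore loses at most one factor $\varepsilon$ and gains a smaller factor, $\eta$ or $\gamma^3$.

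The right-hand sides of (12)–(13) and these derivatives have uniformly bounded $L^1$ norms in $y$. Apply Gronwall's inequality to the system and its first three variational equations. It shows that terms whose $L^1$ norms tend to zero, together with their derivatives, do not affect the $C^3$ limit. Three kinds of term can thus be dropped:

- the remainders, of norm $O(\eta/\gamma)$;
- the main term of (12) on $|y|>\gamma^{1/2}$, of norm $O(\gamma^{3/2})$;
- the main term of (13) on $|y|\le\gamma^{1/2}$, of norm $O(\gamma^{1/2})$.

What remains is solved in three stages. Let $p_+$ and $p_-$ be the contributions of $t>0$ and $t<0$ to $p$ in (6). For fixed $y<0$, the time $\tau(y)$ tends to the corresponding time on $\theta_h$. For fixed $y>0$, the same is true of $\tau(y)-T$.

On $y<-\gamma^{1/2}$, we have $u=0$. By dominated convergence, $B$ changes from its initial value $B_0$ to $B_0+p_++o(1)$.

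On $|y|\le\gamma^{1/2}$, the amplitude $B$ is constant. Rescale $y$ by $\gamma$. By (9) and dominated convergence, $f_0$ may be replaced by $qy^2+\beta\mu_0$, which in the limit equals $\pi^2/[qT^2\sin^2(\pi\tau/T)]$. With $v=\gamma\tau$,

$$\gamma^3\!\int\frac{dy}{f_0^2}\to\frac{q\kappa^2}{\pi^2}\int_0^\kappa\sin^2\frac{\pi v}{\kappa}\,dv=\frac{q\kappa^3}{2\pi^2},$$

$$\gamma^3\!\int\frac{e^{-2\gamma\tau}dy}{f_0^2}\to\frac{q\kappa^2}{\pi^2}\int_0^\kappa e^{-2v}\sin^2\frac{\pi v}{\kappa}\,dv=\frac{q\kappa^2(1-e^{-2\kappa})}{4(\kappa^2+\pi^2)}.$$

Hence $\nu u\to\alpha-\Lambda|Z|^2$, where $Z=(B_0+p_+)/p$.

On $y>\gamma^{1/2}$, the delay $u$ is constant and $B$ gains $e^{-s(T+u)}p_-+o(1)$. The final value of $\zeta/\eta$ is $e^{s(T+u)}B$, which tends to $\rho e^{j\nu u}(B_0+p_+)+p_-$. Adding $p_+$ and dividing by $p$ gives (10). ∎

Physically, each revolution rings the mount. The energy of the ringing changes how long the rotor lingers at its stall angle. That delay sets the phase at which the next kick arrives.

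*Results*—The main theorem concerns the full five-dimensional system (1)–(3).

**Theorem 1.** *Take any soft-starting motor with $\sin\theta_*\ne0$, and any $\nu$ with $cp\ne0$, such as any sufficiently small $\nu$. There are a constant $S_0$ and a positive continuous function $\gamma_0(S)$ with the following property. For every mount with $S>S_0$ and $0<\gamma<\gamma_0(S)$, there is a set of voltages of positive Lebesgue measure at which:*

*(a) Almost every initial state has a positive Lyapunov exponent.*

*(b) A single SRB measure gives the time average of every continuous observable, for almost every initial state.*

*(c) In the stationary regime, successive revolution times have positive variance and exponentially decaying correlations. Their power spectrum has no lines, and its density is positive at all but finitely many frequencies.*

*As $\gamma\to0$, these voltages satisfy*

$$V-V_c=(1+o(1))\,\frac{\pi^2\gamma^2}{q\beta\kappa^2},\qquad \kappa=\ln S+O(1). \tag{14}$$

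*Proof.* Put $D=26\pi$. By (11), for large $S$ the equation $2\rho|\Lambda|=D$ has a root $\kappa=\ln S+O(1)$, continuous in $S$. Thus $\rho\to0$ as $S\to\infty$. Write

$$Z=1-\operatorname{sgn}(c)\,\rho\,(1+r)e^{j\varphi},\qquad |r|\le\tfrac12 .$$

After a constant shift of $\alpha$, the map (10) reads

$$\varphi'=\alpha+D(1+r)\cos\varphi+O(\rho),\qquad r'=|Z|-1=O(\rho), \tag{15}$$

with errors measured in $C^3$. Its determinant is $\rho^2(1+r)/(1+r')$, so determinant ratios stay below $4$ for small $\rho$.

We check (W1)–(W4) for $\Phi_\alpha=\alpha+D(1+r)\cos\varphi$ at $\alpha_*=\pi/2$. Take $U=\{|\sin\varphi|<9/D\}$. The critical points $0$ and $\pi$ both map to the fixed point $\pi/2\notin U$. Conditions (W1) and (W3) follow at once.

For (W2), let $\varphi\in U$ lie at distance $d_0>0$ from a critical point. Its image lies at distance

$$d_1=D(1-\cos d_0)\le D\sin^2d_0<81/D<1$$

from $\pi/2$. The lifted distances obey $d_{l+1}=D\sin d_l$ while $d_l\le1$, and these iterates are outside $U$. Let $n$ be the first index with $d_n>1$. Then $1<D^nd_0^2$. Since $\sin d_0\ge d_0/2$ and $\cos1>1/2$,

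$$|(g^n)'(\varphi)|\ge(D/2)^nd_0>(\sqrt D/2)^n>9^{n/3}.$$

For (W4), the critical values have $\alpha$-derivative $1$, while the continued fixed point has derivative $1/(1+D)$. Also $\partial_r\Phi=\pm D$ at the critical points.

Choose $S_0$ so that (15) lies well inside the required $C^3$ neighbourhood for $S>S_0$. By Lemma 3, the motor's return map also lies inside it for small $\gamma$, locally uniformly in $S$. This map is an embedding because it comes from a flow, and its determinant ratios stay below $5$. The Wang–Young theorem applies. Since $\alpha$ is a nonconstant affine function of $V$, it yields a positive-measure set of voltages obeying (14).

Next we pass to all initial states. By Lemma 2, $Z$ eventually lies in a disc independent of $\gamma$. The identity $|Z'-1|=\rho|Z|$ shows that (10) maps this disc into the interior of the annulus in finitely many steps. The motor's map does the same for small $\gamma$.

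Integrating observables over each revolution transfers the Wang–Young conclusions to almost every late-time orbit on $W$. Preimages of null sets under the flow and under the submersion onto $W$ are null. The submersion also preserves time averages and cannot increase tangent growth rates. This proves (a) and (b).

For (c), the revolution time is a smooth function on the annulus, so its correlations decay exponentially. Suppose its variance were zero. It would then be constant on the support of the SRB measure. By Lemma 3 and (15), $\varphi'$ would be constant there up to $O(\rho)+o(1)$. The invariant support would thus lie in a small neighbourhood of a fixed point of $g$.

Such a fixed point is outside $U$, because $g(U)$ lies within distance $1$ of $\pi/2$. Near it the return map expands $\varphi$ and strongly contracts the transverse direction. Its only invariant set there is a single saddle, which cannot carry an SRB measure. Hence the variance is positive. The spectral density is then analytic and not identically zero, so it has finitely many zeros. ∎

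Parts (a) and (b) make the restart claim of Ref. [9] precise for this model. After almost any disturbance, the waveform depends sensitively on the state of release, yet its long-time statistics are unchanged. The next theorem shows that both the mount and the voltage range matter.

**Theorem 2.** *Consider a soft-starting motor.*

*(a) If it is clamped and $V$ is near $V_c$, every solution tends to rest or to a periodic rotation.*

*(b) Fix $S$ and a voltage at which the clamped motor has a hyperbolic, globally asymptotically stable rotation of period $T_0$, with $\nu T_0\notin2\pi\mathbb Z$. For small $\gamma$, all solutions of (1)–(3) converge to one periodic orbit.*

*Proof.* (a) As in Step 1 of Lemma 2, the circle persists and attracts every solution. A flow on a circle has only the stated limit sets.

(b) Step 1 applies with the periodic orbit in place of the circle. By (4), the return map on $W$ has the form

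$$\zeta'=e^{s\,t(\zeta)}\zeta+\eta\,\Pi(\zeta).$$

Here the return time $t$ and the function $\Pi$ are smooth with uniformly bounded derivatives, and $t=T_0+o(1)$ in the range (7). Since $e^{j\nu T_0}\ne1$, the implicit function theorem gives a fixed point $\zeta_*=O(\eta)$. Subtracting its equation gives

$$|\zeta'-\zeta_*|\le\big(e^{-\gamma T_0/2}+C\eta\big)\,|\zeta-\zeta_*|.$$

The factor is less than $1$ because $\eta\ll\gamma$. ∎

*Conclusions*—One linear spring is enough to make any soft-starting vibrating motor stochastic at constant voltage, from almost every initial state. The electrical nonlinearity alone cannot do this near threshold. The theory also says where to look: in the chaotic regime, one revolution lasts about $\ln S$ decay times of the mount.

The chaotic voltages are shown to have positive measure, not to fill an interval, and $S_0$ and $\gamma_0$ are not evaluated numerically. The rotor turns in bursts in this regime, so Theorem 1 does not account for the high-voltage traces of Ref. [9]. Theorem 2 suggests that those need another ingredient, such as a resonance, stronger coupling, noise or undersampling. Motors that start with hysteresis are not covered.

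## Data Availability Statement

No experiments or simulations were performed, and no data were generated.
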